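\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]
  {\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}
  {\end{repinner}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Sa}{Sa}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Int}{Int}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Hyperspaces and strong amenability of subgroups}
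\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bal's structure theorem for Polish groups $G$
whose universal minimal proximal flow has a comeager orbit or is
metrizable. The proof uses no convexity and no projective covers. It rests
on one lemma, which says that extensions of the universal minimal proximal
flow have continuous equivariant sections with closed sets as values. We
also prove Bal's characterizations of extreme amenability, amenability, and
strong amenability of a closed subgroup $H\leq G$, with $G$ allowed to be
any topological group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact space is \emph{projective} when every continuous surjection onto
it has a continuous section. By a theorem of Gleason \cite{Gleason}, this
happens precisely when the space is extremally disconnected. Bal \cite{Bal}
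recently showed that equivariant forms of projectivity detect the fixed
point properties of a closed subgroup $H$ of a Polish group $G$, and used
this to describe the universal minimal proximal flow $\Pi(G)$. The purpose
of this paper is to give a simpler proof of that description and of the
characterizations that accompany it.

The first two characterizations are \cite[Theorems 3.6 and 4.6]{Bal}. They
are phrased in terms of the Samuel compactification $\Sa(G/H)$ and its space
of probability measures.

\begin{reptheorem}{Thm:Amen}
Let $H$ be a closed subgroup of a topological group $G$.
\begin{enumerate}
\item $\Sa(G/H)$ is $G$-projective exactly when $H$ is extremely amenable.
\item $P(\Sa(G/H))$ is affine $G$-projective exactly when $H$ is amenable.
\end{enumerate}
\end{reptheorem}

Bal's proofs of these are already short, and we only add that $G$ need not
be Polish. Strong amenability is harder. To treat it, he introduced
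\emph{proximally irreducible} extensions (Definition \ref{Def:ProxIrr}) and
proved the following for Polish groups \cite[Theorem 5.9]{Bal}.

\begin{reptheorem}{Thm:StrAmen}
A closed subgroup $H$ of a topological group $G$ is strongly amenable
exactly when every proximally irreducible extension of $P(\Sa(G/H))$ is an
isomorphism.
\end{reptheorem}

The motivation comes from the structure theory of universal flows. Melleray,
Nguyen Van Th\'e, and Tsankov \cite{MNT} showed that if the universal
minimal flow is the completion of $G/G^*$, then $\Pi(G)$ is the completion
of $G/N(G^*)$ and the normalizer $N(G^*)$ is strongly amenable. Zucker
\cite{Zucker21} showed that $\Pi(G)$ has the form $\Sa(G/H)$ whenever it has
a comeager orbit, and asked whether $H$ must be strongly amenable
\cite[Question 7.6]{Zucker21}. The answer is given by
\cite[Theorem 5.12]{Bal}, which is our main concern.

\begin{reptheorem}{Thm:Structure}
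Let $G$ be a Polish group.
\begin{enumerate}
\item $\Pi(G)$ has a comeager orbit if and only if some maximal strongly
amenable closed subgroup $H\leq G$ is presyndetic. For every such $H$ we
have $\Pi(G)\simeq\Sa(G/H)$.
\item $\Pi(G)$ is metrizable if and only if some maximal strongly amenable
closed subgroup $H\leq G$ is presyndetic and co-precompact. For every such
$H$ we have $\Pi(G)\simeq\widehat{G/H}$.
\end{enumerate}
\end{reptheorem}

Presyndeticity and co-precompactness pass to larger subgroups, so it makes
no difference whether maximality is taken among all strongly amenable closed
subgroups or among those with these properties.

The only earlier proof known to us is the one in \cite{Bal}. It constructs
affine projective covers by transfinite induction, uses them to embed
$\Pi(H)$ in $P(\Sa(G))$ and to analyze proximally irreducible extensions,
and deduces Theorem \ref{Thm:Structure} from Theorem \ref{Thm:StrAmen}. That
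last step also calls on the structure theorem for maximally highly proximal
flows from \cite{Zucker21} and on results from \cite{AKL,Zucker18}.

We keep Bal's idea of placing $\Pi(H)$ inside a $G$-flow and computing a
fiber of the subflow it generates, but we replace measures by closed sets.
One idempotent suffices to show that every extension of $\Pi(H)$ has a
set-valued section (Lemma \ref{Lem:Section}). This embeds $\Pi(H)$ in the
hyperspace of $\Sa(G)$. If $H$ is the stabilizer of a generic point
$x\in\Pi(G)$, then $\Pi(H)\times\{x\}$ generates a minimal proximal
extension of $\Pi(G)$ with fiber $\Pi(H)$, and so $\Pi(H)$ is a point. The
same construction identifies $\Pi(G)$ with $\Sa(G/H)$, and the same lemma
produces a generic point when $\Pi(G)$ is metrizable.

Lemma \ref{Lem:Section} is itself a variation on classical material. It uses
the hyperspace construction of highly proximal extensions due to Shoenfeld
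\cite{Shoenfeld} and to Auslander and Glasner \cite{AG}, and a realization
of $\Pi(G)$ as a flow of closed sets appears in \cite{Glasner}. Our
contribution is to show that it can replace all of the machinery listed
above. Beyond the standard facts in Section \ref{Sec:Background}, everything
we use is proved here. A reader interested only in Theorem
\ref{Thm:Structure} may skip Subsections \ref{Sub:Affine}, \ref{Sub:Amen},
and \ref{Sub:ProxIrr}.

\section{Background}\label{Sec:Background}

\subsection{Notation}
Spaces and groups are Hausdorff. The letter $G$ stands for a topological
group, which is assumed to be Polish only where we say so. We write $\cN_G$
for the family of \emph{symmetric} open neighbourhoods of the identity.

\subsection{Topological dynamics}
Our reference is \cite{Glasner}. A \emph{$G$-flow} is a nonempty compact
space with a continuous left action of $G$. A \emph{$G$-map} is a continuous
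equivariant map, and an \emph{extension} is a surjective $G$-map. If $C$ is
a closed subset of a flow and $O\supseteq C$ is open, then compactness gives
\begin{equation}\label{Eq:Tube}
\ol{UC}\subseteq O\quad\text{for some }U\in\cN_G.
\end{equation}

A flow $X$ is \emph{minimal} if all orbits are dense, and \emph{proximal} if
every orbit closure in $X\times X$ meets the diagonal. The flow $\Pi(G)$ is
the minimal proximal flow that maps onto all others. The group $G$ is
\emph{strongly amenable} if $\Pi(G)$ is a point, or equivalently if all
proximal $G$-flows have fixed points. It is \emph{extremely amenable} if all
$G$-flows have fixed points.

The nonempty closed subsets of a $G$-flow $Z$, with the Vietoris topology,
form a $G$-flow $K(Z)$. Inclusion is a closed relation on $K(Z)$, and the
singletons form a copy of $Z$. A $G$-map $Z\to X$ induces a $G$-map
$K(Z)\to K(X)$, which is an embedding if the original map is one.

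\subsection{Samuel compactification}
Let $H\leq G$ be closed. We give $G/H$ the uniformity with basic entourages
$\{(gH,vgH):g\in G,\ v\in U\}$ for $U\in\cN_G$, and let $\Sa(G/H)$ be the
spectrum of the algebra of bounded uniformly continuous functions. The
subgroup $H$ is \emph{presyndetic} if for each $U\in\cN_G$ there is a finite
$F\subseteq G$ with $G=FUH$. It is \emph{co-precompact} if the completion
$\widehat{G/H}$ is compact.

\begin{fact}\label{Fact:Samuel}
Let $H\leq G$ be a closed subgroup.
\begin{enumerate}
\item $\Sa(G/H)$ is a $G$-flow containing $G/H$, with its quotient topology,
as a dense orbit. For each $H$-fixed point $y$ of a $G$-flow $Y$, there is a
unique $G$-map $\Sa(G/H)\to Y$ sending the coset $H$ to $y$.
\item The closure of $H$ in $\Sa(G)$ is isomorphic to $\Sa(H)$ as an
$H$-flow. If $A,B\subseteq G$ and $UA\cap B=\emptyset$ for some $U\in\cN_G$,
then $A$ and $B$ have disjoint closures in $\Sa(G)$.
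\item Suppose $G$ is Polish. Then $G/H$ is comeager in $\Sa(G/H)$. The flow
$\Sa(G/H)$ is metrizable if and only if $H$ is co-precompact, and then it
equals $\widehat{G/H}$.
\end{enumerate}
\end{fact}

For (1), see \cite[Section 3]{MNT}. Item (2) follows from Kat\v{e}tov's
theorem \cite{Katetov} that bounded uniformly continuous real functions
extend from subspaces of uniform spaces. For (3), the Polish space $G/H$ is
$G_\delta$ in each of its compactifications, and its algebra of bounded
uniformly continuous functions is separable exactly when it has no infinite
uniformly discrete subset.

\begin{fact}[{\cite[Chapter I]{Glasner}}]\label{Fact:Ellis}
$\Sa(G)$ is a semigroup, and the action of $G$ on any flow extends to an
action of $\Sa(G)$ for which the maps $p\mapsto px$ are continuous. Thus
$\Sa(G)x=\ol{Gx}$, and $G$-maps commute with the action of $\Sa(G)$. There
is an idempotent $u\in\Sa(G)$ such that $u\Sa(G)u$ is a group with identity
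$u$.
\end{fact}

In particular, $X$ is proximal if and only if for all $x,y\in X$ there is
$p\in\Sa(G)$ with $px=py$. We write $p\circ C$ for the action of $\Sa(G)$ on
the flow $K(Z)$. It preserves inclusion, since inclusion is a closed
invariant relation.

\begin{fact}\label{Fact:Rigid}
If $N$ is a minimal proximal $G$-flow, then every $G$-map
$\rho\colon N\to\Pi(G)$ is an isomorphism.
\end{fact}

\begin{proof}
Take an extension $\psi\colon\Pi(G)\to N$ and put $\theta=\rho\psi$. Given
$x\in\Pi(G)$, some $p$ satisfies $px=p\theta(x)=\theta(px)$. The fixed
points of $\theta$ therefore form a subflow, so $\theta$ is the identity.
Since $\psi$ is onto, $\rho$ is its inverse.
\end{proof}

\subsection{Affine flows}\label{Sub:Affine}
An \emph{affine $G$-flow} is a compact convex subset $L$ of a locally convex
space on which $G$ acts continuously by affine maps. The regular probability
measures on a flow $X$ form an affine flow $P(X)$, whose extreme points are
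the Dirac masses. The group $G$ is \emph{amenable} if all affine $G$-flows
have fixed points, or equivalently if all $G$-flows carry invariant
probability measures.

We use the Krein--Milman theorem and Milman's converse, which says that
$\ext(L)\subseteq\ol{C}$ whenever $L=\ol{\conv}(C)$; see \cite{Phelps}.
Taking barycenters in Fact \ref{Fact:Samuel}(1) gives the following.

\begin{fact}\label{Fact:AffineUniv}
For each $H$-fixed point $y$ of an affine $G$-flow $L$, there is a unique
affine $G$-map $P(\Sa(G/H))\to L$ sending $\delta_H$ to $y$.
\end{fact}

\section{Fibers of extensions}

\subsection{Effros points}

\begin{defn}
A point $x$ of a $G$-flow is an \emph{Effros point} if for each $U\in\cN_G$
there is an open $W\ni x$ with $\{g\in G:gx\in W\}\subseteq U\Stab(x)$.
\end{defn}

By Fact \ref{Fact:Samuel}(1), the coset $H$ is an Effros point of
$\Sa(G/H)$, whether or not $G$ is Polish. The next lemma is a version of
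\cite[Lemma 5.13]{Bal}; see also \cite[Proposition 6.4]{Zucker21}.

\begin{lemma}\label{Lem:Fiber}
Let $\phi\colon Z\to X$ be a $G$-map and $x\in X$ an Effros point with
stabilizer $H$. If $C\subseteq\phi^{-1}(x)$ is closed and $H$-invariant,
then $\ol{GC}\cap\phi^{-1}(x)=C$.
\end{lemma}

\begin{proof}
Let $z\in\ol{GC}\cap\phi^{-1}(x)$. Given $U\in\cN_G$, choose $W$ as in the
definition. The set $\phi^{-1}(W)$ is a neighbourhood of $z$, and its
intersection with $GC$ lies in $UHC=UC$. Hence $z\in\ol{UC}$ for every $U$,
and $z\in C$ by \eqref{Eq:Tube}.
\end{proof}

Call a point $x$ of a $G$-flow \emph{thick} if $\ol{Ux}$ has nonempty
interior for every $U\in\cN_G$. The following is a form of Effros's theorem
\cite{Effros}. As our flows need not be metrizable, we include the usual
completeness argument (compare \cite{Ancel}).

\begin{lemma}\label{Lem:Effros}
If $G$ is Polish, then every thick point $x$ of a $G$-flow is an Effros
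point.
\end{lemma}

\begin{proof}
For open $O\subseteq G$, put $O^*=\Int\ol{Ox}$. We first note that
$Ox\subseteq O^*$. Given $g\in O$, take $V\in\cN_G$ with $gV^2\subseteq O$.
The nonempty open set $V^*$ contains $vx$ for some $v\in V$, so
$gx\in(gv^{-1}V)^*\subseteq O^*$.

Say that open sets $A,B\subseteq G$ are \emph{linked} if
$A^*\cap B^*\neq\emptyset$. In that case $ax\in B^*$ for some $a\in A$, and
every open neighbourhood of $a$ is linked with $B$. Shrinking the two sets
in turn, we obtain linked pairs $A_n,B_n$ with $A_0=A$, $B_0=B$,
$\ol{A_{n+1}}\subseteq A_n$, $\ol{B_{n+1}}\subseteq B_n$, and diameters
tending to $0$ in a complete compatible metric. These sets shrink to points
$a_\infty\in A$ and $b_\infty\in B$. Since $\ol{A_nx}$ meets $\ol{B_nx}$ for
all $n$, continuity gives $a_\infty x=b_\infty x$. So linked sets satisfy
$Ax\cap Bx\neq\emptyset$.

Now given $U\in\cN_G$, take $V\in\cN_G$ with $V^2\subseteq U$ and put
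$W=V^*\ni x$. If $gx\in W$, then $Vg$ and $V$ are linked. Thus $Vgx$ meets
$Vx$, and $g\in U\Stab(x)$.
\end{proof}

\subsection{Extreme amenability and amenability}\label{Sub:Amen}
A flow $X$ is \emph{$G$-projective} if every $G$-map $X\to Y$ lifts through
every extension $Z\to Y$. \emph{Affine $G$-projectivity} is the same
condition with all flows and maps affine. The argument below is Bal's, with
Lemma \ref{Lem:Fiber} supplying the fiber.

\begin{theorem}\label{Thm:Amen}
Let $H$ be a closed subgroup of a topological group $G$.
\begin{enumerate}
\item $\Sa(G/H)$ is $G$-projective exactly when $H$ is extremely amenable.
\item $P(\Sa(G/H))$ is affine $G$-projective exactly when $H$ is amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
$(\Rightarrow)$ Let $\pi\colon\Sa(G)\to\Sa(G/H)$ extend $g\mapsto gH$. Lemma
\ref{Lem:Fiber} with $C=\Sa(H)$ shows that the fiber over the coset $H$ is
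$\Sa(H)$. In (1), an equivariant section of $\pi$ sends this coset to an
$H$-fixed point of $\Sa(H)$. In (2), an affine equivariant section of the
induced map on measures sends $\delta_H$ to an $H$-invariant measure on
$\Sa(H)$. Either can be pushed forward to any $H$-flow.

$(\Leftarrow)$ In (1), let $\phi\colon\Sa(G/H)\to Y$ be a $G$-map and
$\pi\colon Z\to Y$ an extension. The $H$-flow $\pi^{-1}(\phi(H))$ has a
fixed point, and Fact \ref{Fact:Samuel}(1) turns it into a lift of $\phi$.
In (2), the fiber over $\phi(\delta_H)$ is an affine $H$-flow, and we use
Fact \ref{Fact:AffineUniv} instead.
\end{proof}

\section{Projectivity in the hyperspace}

We now prove the main lemma and draw two consequences.

\begin{lemma}\label{Lem:Section}
For every extension $\pi\colon Z\to\Pi(G)$, there is a $G$-map
$\sigma\colon\Pi(G)\to K(Z)$ such that $\sigma(x)\subseteq\pi^{-1}(x)$ for
all $x\in\Pi(G)$.
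\end{lemma}

\begin{proof}
Take $u$ as in Fact \ref{Fact:Ellis}. For any flow $Y$, the group
$\Gamma=u\Sa(G)u$ acts on the set $uY$ by bijections. If
$x_1,x_2\in u\Pi(G)$, choose $p$ with $px_1=px_2$. Then
$(upu)x_1=(upu)x_2$, so $x_1=x_2$. Thus $u\Pi(G)$ is a single point $x_0$.

Let $\cK\subseteq K(Z)$ be the subflow of sets $C$ for which $\pi(C)$ is a
singleton, and let $\rho\colon\cK\to\Pi(G)$ be the $G$-map given by
$\pi(C)=\{\rho(C)\}$. Put
\[
A=u\circ\pi^{-1}(x_0)\in u\circ\cK.
\]
Any $C\in u\circ\cK$ has $\rho(C)=x_0$, so $C\subseteq\pi^{-1}(x_0)$ and
$C=u\circ C\subseteq A$. Hence $A$ is the largest element of $u\circ\cK$.
Since $\Gamma$ acts on $u\circ\cK$ by bijections preserving inclusion, it
fixes $A$. Therefore
\[
u\circ(p\circ A)=(upu)\circ A=A\qquad\text{for all }p\in\Sa(G).
\]
That is, $u$ sends every point of the orbit closure $N=\Sa(G)\circ A$ to
$A$. So $N$ is proximal, and it is minimal because each of its subflows
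contains $A$. By Fact \ref{Fact:Rigid}, $\rho|_N$ is an isomorphism. Let
$\sigma$ be its inverse.
\end{proof}

\begin{cor}\label{Cor:Embed}
For every closed subgroup $H\leq G$, the $H$-flow $\Pi(H)$ embeds
$H$-equivariantly in the $G$-flow $K(\Sa(G))$.
\end{cor}

\begin{proof}
Apply Lemma \ref{Lem:Section} to the group $H$ and an extension
$\Sa(H)\to\Pi(H)$. The map $\sigma$ is injective, and
$K(\Sa(H))\subseteq K(\Sa(G))$ by Fact \ref{Fact:Samuel}(2).
\end{proof}

The second consequence is the known fact that $\Pi(G)$ is maximally highly
proximal in the sense of \cite{Zucker21}. It is needed only in the
metrizable case.

\begin{cor}\label{Cor:Separated}
If $A,B\subseteq\Pi(G)$ are open and $UA\cap B=\emptyset$ for some
$U\in\cN_G$, then $\ol{A}\cap\ol{B}=\emptyset$.
\end{cor}

\begin{proof}
Take an extension $\pi\colon\Sa(G)\to\Pi(G)$ and $\sigma$ as in Lemma
\ref{Lem:Section}. The sets $G\cap\pi^{-1}(A)$ and $G\cap\pi^{-1}(B)$ are
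dense in $\pi^{-1}(A)$ and $\pi^{-1}(B)$, and they have disjoint closures by
Fact \ref{Fact:Samuel}(2). If $x\in\ol{A}\cap\ol{B}$, then by continuity of
$\sigma$ both closures contain the nonempty set $\sigma(x)$, which is
impossible.
\end{proof}

\section{Strong amenability of subgroups}

\subsection{Proximally irreducible extensions}\label{Sub:ProxIrr}

\begin{defn}[{\cite[Definition 5.1]{Bal}}]\label{Def:ProxIrr}
An affine extension $\phi\colon L\to L'$ is \emph{proximally irreducible} if
$L$ is the only closed convex $G$-invariant subset of $L$ that meets
$\conv(\ol{\ext}(L)\cap\phi^{-1}(y))$ for every $y\in\ol{\ext}(L')$.
\end{defn}

\begin{theorem}\label{Thm:StrAmen}
A closed subgroup $H$ of a topological group $G$ is strongly amenable
exactly when every proximally irreducible extension of $P(\Sa(G/H))$ is an
isomorphism.
\end{theorem}

\begin{proof}
Write $X=\Sa(G/H)$ and let $x_0\in X$ be the coset $H$.

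$(\Rightarrow)$ Let $\phi\colon L\to P(X)$ be proximally irreducible, and put
$E_x=\ol{\ext}(L)\cap\phi^{-1}(\delta_x)$ for $x\in X$. As in \cite{Bal}, we
show that the $H$-flow $E_{x_0}$ is proximal. It contains some
$e\in\ext(L)$, because $\phi^{-1}(\delta_{x_0})$ is a nonempty closed face.

Let $a,b\in E_{x_0}$ and $w=(a+b)/2$. For $p\in\Sa(G)$ we have
$pw=(pa+pb)/2\in\conv(E_{px_0})$, and $px_0$ ranges over all of $X$. Hence
\begin{equation}\label{Eq:Generates}
\ol{\conv}(Gw)=L.
\end{equation}
By Milman's theorem $e=pw$ for some $p$, and then $pa=pb=e$ as $e$ is
extreme. So $(e,e)\in\ol{G(a,b)}$. Apply Lemma \ref{Lem:Fiber} to the map
$L\times L\to P(X)$ given by $(l,l')\mapsto\phi(l)$, the Effros point
$\delta_{x_0}$, and $C=\ol{H(a,b)}$. It gives $(e,e)\in\ol{H(a,b)}$, as
required.

Thus $H$ fixes a point $a\in E_{x_0}$. By Fact \ref{Fact:AffineUniv}, there
is an affine $G$-map $\psi\colon P(X)\to L$ with $\psi(\delta_{x_0})=a$, and
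$\phi\psi$ is the identity. By \eqref{Eq:Generates} with $b=a$, the map
$\psi$ is onto. So $\phi$ is an isomorphism.

$(\Leftarrow)$ View $\Pi(H)$ inside $K(\Sa(G))$ by Corollary
\ref{Cor:Embed}. Put $C=\Pi(H)\times\{x_0\}$ and
$Z=\ol{GC}\subseteq K(\Sa(G))\times X$. The projection $Z\to X$ is onto, and
its fiber over $x_0$ is $C$ by Lemma \ref{Lem:Fiber}.

We check that the induced map $P(Z)\to P(X)$ is proximally irreducible. A
set $D\subseteq P(Z)$ as in Definition \ref{Def:ProxIrr} contains a finitely
supported measure on $C$. Since $C$ is $H$-proximal, we can merge the atoms
two at a time and find $\delta_c\in D$ for some $c\in C$. Since $C$ is
$H$-minimal, $Gc$ is dense in $Z$, so $D=P(Z)$. By hypothesis
$P(Z)\to P(X)$ is now injective, and therefore $\Pi(H)$ is a point.
\end{proof}

\subsection{The universal minimal proximal flow}
The next proposition answers Zucker's question. Its last assertion recovers
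the case of $\Pi(G)$ in \cite[Theorem 5.5]{Zucker21}.

\begin{prop}\label{Prop:Stabilizer}
Let $x\in\Pi(G)$ be an Effros point and $H=\Stab(x)$. Then $H$ is
presyndetic and strongly amenable, and $\Pi(G)\simeq\Sa(G/H)$.
\end{prop}

\begin{proof}
Given $U\in\cN_G$, take an open $W\ni x$ with $\{g:gx\in W\}\subseteq UH$.
By minimality $\Pi(G)=FW$ for a finite $F\subseteq G$, so $G=FUH$. Thus $H$
is presyndetic.

Let $Q$ be any $G$-flow and $Y\subseteq Q$ a minimal proximal $H$-subflow.
Put
\[
Z=\ol{G(Y\times\{x\})}\subseteq Q\times\Pi(G)
\]
and let $\phi\colon Z\to\Pi(G)$ be the projection. By Lemma \ref{Lem:Fiber},
$\phi^{-1}(x)=Y\times\{x\}$. Each subflow of $Z$ maps onto $\Pi(G)$, so it
meets this fiber, contains it by $H$-minimality, and hence equals $Z$. Given
$z_1,z_2\in Z$, proximality and minimality of $\Pi(G)$ provide $p\in\Sa(G)$
with $p\phi(z_1)=p\phi(z_2)=x$. Then $pz_1$ and $pz_2$ lie in the
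$H$-proximal fiber, so $\ol{G(z_1,z_2)}$ meets the diagonal.

Thus $Z$ is minimal and proximal, and $\phi$ is an isomorphism by Fact
\ref{Fact:Rigid}. In other words, $Y$ is a single point $y$, and some
$G$-map $\Pi(G)\to Q$ sends $x$ to $y$.

We use this twice. With $Q=K(\Sa(G))$ and $Y=\Pi(H)$, as allowed by
Corollary \ref{Cor:Embed}, it shows that $H$ is strongly amenable. With
$Q=\Sa(G/H)$ and $Y=\{H\}$, it gives a $G$-map $\Pi(G)\to\Sa(G/H)$ sending
$x$ to $H$. This map is inverse to the one from Fact \ref{Fact:Samuel}(1),
since both composites fix a point with dense orbit.
\end{proof}

It remains to find Effros points and to check maximality. The first of the
two lemmas we need is \cite[Lemma 7.4]{Zucker21}.

\begin{lemma}\label{Lem:Presyndetic}
If $H\leq G$ is closed and presyndetic, then $\Pi(G)$ is proximal as an
$H$-flow.
\end{lemma}

\begin{proof}
Suppose $C=\ol{H(x,y)}$ misses the diagonal. By \eqref{Eq:Tube}, so does
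$\ol{UC}$ for some $U\in\cN_G$. Write $G=FUH$ with $F$ finite. Then $G(x,y)$
lies in the closed set $F\,\ol{UC}$, which misses the diagonal. This
contradicts $G$-proximality.
\end{proof}

The second follows from \cite{Zucker18}, which reproves the main result of
\cite{BMT}. We borrow from \cite{Zucker18} the idea of building a sequence
of separated open sets.

\begin{lemma}\label{Lem:Metrizable}
If $G$ is Polish and $\Pi(G)$ is metrizable, then $\Pi(G)$ has a thick
point.
\end{lemma}

\begin{proof}
Fix a compatible metric on $\Pi(G)$, a countable base $\mathcal B$ of
nonempty open sets, and a countable base $\mathcal U\subseteq\cN_G$ at the
identity. By the Baire category theorem, some point $x$ avoids the boundary
of every open set $UA$ with $U\in\mathcal U$ and $A\in\mathcal B$.

Suppose $\ol{Ux}$ is nowhere dense for some $U\in\mathcal U$. If
$A\in\mathcal B$ misses $Ux$, then $x\notin UA$ by symmetry of $U$, and so
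$x\notin\ol{UA}$. We can therefore choose $A_1,A_2,\ldots\in\mathcal B$
recursively with
\[
A_n\subseteq\Bigl(B(x,1/n)\setminus\bigcup_{m<n}\ol{UA_m}\Bigr)
\setminus\ol{Ux},
\]
because the set in parentheses is an open neighbourhood of $x$. By symmetry
again, $UA_m\cap A_n=\emptyset$ whenever $m\neq n$. The open sets
$\bigcup_nA_{2n}$ and $\bigcup_nA_{2n-1}$ both have $x$ in their closure,
contrary to Corollary \ref{Cor:Separated}. So $x$ is thick.
\end{proof}

\begin{theorem}\label{Thm:Structure}
Let $G$ be a Polish group.
\begin{enumerate}
\item $\Pi(G)$ has a comeager orbit if and only if some maximal strongly
amenable closed subgroup $H\leq G$ is presyndetic. For every such $H$ we
have $\Pi(G)\simeq\Sa(G/H)$.
\item $\Pi(G)$ is metrizable if and only if some maximal strongly amenable
closed subgroup $H\leq G$ is presyndetic and co-precompact. For every such
$H$ we have $\Pi(G)\simeq\widehat{G/H}$.
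\end{enumerate}
\end{theorem}

\begin{proof}
$(\Rightarrow)$ In both cases $\Pi(G)$ has a thick point $x$. In (1), any
point with comeager orbit will do, since countably many translates of $Ux$
cover $Gx$ for each $U\in\cN_G$. In (2), use Lemma \ref{Lem:Metrizable}. By
Lemma \ref{Lem:Effros} and Proposition \ref{Prop:Stabilizer}, $H=\Stab(x)$
is presyndetic and strongly amenable, and $\Pi(G)\simeq\Sa(G/H)$. In (2),
Fact \ref{Fact:Samuel}(3) shows that $H$ is also co-precompact.

For maximality, let $H'\supseteq H$ be closed and strongly amenable. Then
$H'$ is presyndetic, so by Lemma \ref{Lem:Presyndetic} it fixes some
$x'\in\Pi(G)$. Both $x$ and $x'$ are fixed points of the proximal $H$-flow
$\Pi(G)$, so $x=x'$ and $H'=H$.

$(\Leftarrow)$ Let $H$ be any presyndetic maximal strongly amenable closed
subgroup. By Lemma \ref{Lem:Presyndetic}, it fixes some $x\in\Pi(G)$. If
$U\in\cN_G$ and $G=FUH$ with $F$ finite, then $\Pi(G)=F\,\ol{Ux}$, so
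$\ol{Ux}$ has nonempty interior. Thus $x$ is thick. By Lemma
\ref{Lem:Effros} and Proposition \ref{Prop:Stabilizer}, $\Stab(x)$ is
strongly amenable and $\Pi(G)\simeq\Sa(G/\Stab(x))$. Maximality gives
$\Stab(x)=H$. By Fact \ref{Fact:Samuel}(3), the flow $\Pi(G)\simeq\Sa(G/H)$
has a comeager orbit, and it is the metrizable flow $\widehat{G/H}$ when $H$
is co-precompact.
\end{proof}

\begin{thebibliography}{BMT17}

\bibitem[Anc87]{Ancel}
F. D. Ancel, \emph{An alternative proof and applications of a theorem of
E. G. Effros}, Michigan Math. J. \textbf{34} (1987), 39--55.

\bibitem[AKL14]{AKL}
O. Angel, A. S. Kechris, and R. Lyons, \emph{Random orderings and unique
ergodicity of automorphism groups}, J. Eur. Math. Soc. \textbf{16} (2014),
2059--2095.

\bibitem[AG77]{AG}
J. Auslander and S. Glasner, \emph{Distal and highly proximal extensions of
minimal flows}, Indiana Univ. Math. J. \textbf{26} (1977), 731--749.

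\bibitem[Bal25]{Bal}
J. Bal, \emph{Projectivity in topological dynamics}, arXiv:2511.14944
(2025).

\bibitem[BMT17]{BMT}
I. Ben Yaacov, J. Melleray, and T. Tsankov, \emph{Metrizable universal
minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal.
\textbf{27} (2017), 67--77.

\bibitem[Eff65]{Effros}
E. G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math.
(2) \textbf{81} (1965), 38--55.

\bibitem[Gla76]{Glasner}
S. Glasner, \emph{Proximal flows}, Lecture Notes in Mathematics 517,
Springer, 1976.

\bibitem[Gle58]{Gleason}
A. M. Gleason, \emph{Projective topological spaces}, Illinois J. Math.
\textbf{2} (1958), 482--489.

\bibitem[Kat51]{Katetov}
M. Kat\v{e}tov, \emph{On real-valued functions in topological spaces}, Fund.
Math. \textbf{38} (1951), 85--91; correction, \textbf{40} (1953), 203--205.

\bibitem[MNT16]{MNT}
J. Melleray, L. Nguyen Van Th\'e, and T. Tsankov, \emph{Polish groups with
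metrizable universal minimal flows}, Int. Math. Res. Not. (2016), no. 5,
1285--1307.

\bibitem[Phe01]{Phelps}
R. R. Phelps, \emph{Lectures on Choquet's theorem}, 2nd ed., Lecture Notes
in Mathematics 1757, Springer, 2001.

\bibitem[Sho76]{Shoenfeld}
P. S. Shoenfeld, \emph{Highly proximal and generalized almost finite
extensions of minimal sets}, Pacific J. Math. \textbf{66} (1976), 265--280.

\bibitem[Zuc18]{Zucker18}
A. Zucker, \emph{A direct solution to the Generic Point Problem}, Proc.
Amer. Math. Soc. \textbf{146} (2018), 2143--2148.

\bibitem[Zuc21]{Zucker21}
A. Zucker, \emph{Maximally highly proximal flows}, Ergodic Theory Dynam.
Systems \textbf{41} (2021), 2220--2240.

\end{thebibliography}

\end{document}
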